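\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\begin{document}
\title{Counting minimally transitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $S_n$ has at most $2^{(1/2+o(1))n\log n}$ conjugacy classes of minimally transitive subgroups, and at most $2^{(3/2+o(1))n\log n}$ such subgroups in all. Both constants are best possible. We also obtain the exact constants along the powers of every prime, and determine the degrees for which the logarithm of the number of classes has order $n\log n$.
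\end{abstract}

\section{Introduction}
A subgroup of $S_n$ is \emph{minimally transitive} if it is transitive and none of its proper subgroups is. This paper concerns the number $M^*(n)$ of such subgroups, and the number $M(n)$ of their conjugacy classes. Logarithms are to the base $2$ unless another base is shown, $n_p$ denotes the $p$-part of $n$, and
$$\nu(n):=\min\{pn/n_p : p\text{ a prime divisor of }n\}.$$

The problem of estimating $M^*(n)$ was raised by Babai and S\'os \cite{BS}, who needed it to count vertex-transitive graphs. It is one of the main reasons for bounding the number $d(G)$ of generators of a minimally transitive group. Such bounds were found in \cite{SW,NV,Luc}, and Tracey \cite{Tr} finally proved that $d(G)\le\mu(n)+1$, where $\mu(n)$ is the largest exponent in the prime factorisation of $n$. As for the count itself, Babai and S\'os obtained $\log M^*(n)\le(1+o(1))n\log^2n$, and Pyber \cite{Py} reduced this to $O(n\log n)$. Recently Xia and Zheng \cite{XZ} showed that $\log M(n)\ge(1/p-o(1))n\log n$ along the powers of a prime $p$. They asked for the least constants that can stand in front of $n\log n$ in upper bounds for $\log M^*(n)$ and $\log M(n)$ \cite[Questions 5.1 and 5.2]{XZ}, and placed both between $1/2$ and $3+\frac13\log3$.

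We answer both questions.

\begin{Theorem}\label{Main} The following hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item $M(n)\le2^{(1/2+o(1))n\log n}$ and $M^*(n)\le2^{(3/2+o(1))n\log n}$.
\item If $n$ runs through the powers of a fixed prime $p$, then
$$M(n)=2^{(1/p+o(1))n\log n}\quad\text{and}\quad M^*(n)=2^{(1+1/p+o(1))n\log n}.$$
In particular, the constants in (i) are best possible.
\item Along any sequence of degrees, $M(n)=2^{o(n\log n)}$ if and only if $\nu(n)\to\infty$.
\end{enumerate}
\end{Theorem}

For degrees $bp^m$ with $p$ fixed and $b>1$ fixed and prime to $p$, the theorem gives the order of magnitude of $\log M(n)$; we do not determine the constant there.

The lower bounds come from the construction of Xia and Zheng. The upper bounds rest on the following result, which does not use the classification of finite simple groups.

\begin{Theorem}\label{pGroups} Let $p$ be a prime and $\eps>0$. If $d$ is sufficiently large, then for every power $n$ of $p$ there are at most $p^{(1/p+\eps)dn}$ conjugacy classes of $d$-generator transitive $p$-subgroups of $S_n$.
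\end{Theorem}

A bound of the form $c^{dn}$, valid for all transitive groups, is due to Jaikin-Zapirain and Pyber \cite{JP}. For $p$-groups, choosing the generators freely in a Sylow subgroup gives $p^{dn/(p-1)}$. Theorem \ref{pGroups} says that the count is essentially no larger than if they were chosen in the abelian group $C_p^{n/p}$. This fails without transitivity: for $d=\lfloor\log^2n\rfloor$, the $d$-generator subgroups of $D_8^{n/4}$ have order $2^{O(d^2)}$, and so fall into $2^{(3/4-o(1))dn}$ classes.

Our approach is to specify the generators one layer of the iterated wreath product at a time. Commutators between two layers are given by pointwise products of functions, and we show that if both layers offer many choices then these products span a large space. The group is then large, so it has been counted many times. The key step is Lemma \ref{Product}, an inequality for products in permutation modules, proved in Section 3. Section 2 contains a preparatory result on matrices of small rank. Theorem \ref{pGroups} is proved in Section 4, and Theorem \ref{Main} in Section 5.

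\section{Linear maps of small rank}
Let $X$, $E$ and $F$ be finite-dimensional spaces over $\F_p$, and let $x\mapsto\phi_x$ be a linear map from $X$ to $\Hom(E,F)$. A \emph{frame} is a pair of subspaces $V\le E$, $W\le F$, and its \emph{size} is $\codim V+\dim W$. The \emph{rank of $x$ in the frame} is the rank of the map $V\to F/W$ induced by $\phi_x$. To \emph{pivot on $x$} is to replace $V$ by the kernel of this map, and $W$ by the preimage in $F$ of its image. This increases the size by twice the rank of $x$ in the frame.

\begin{Lemma}\label{Pivot} Suppose that every element of a subspace $H\le X$ has rank at most $\rho$ in some frame. By pivoting successively on $j$ suitable elements of $H$, we increase the size by at most $4\rho$ and reach a frame in which every element of $H$ has rank at most $2^{1-j}\rho$.
\end{Lemma}
\begin{proof} Pivot each time on an element of largest rank. Let $r_i$ be the rank of the $i$th pivot $x_i$, and let $a_i$ be the average rank on $H$ after $i$ pivots. In the frame preceding the $i$th pivot, the matrix of $x+\lambda x_i$ has the form
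$$\begin{pmatrix}A+\lambda I_{r_i}&B\\C&D\end{pmatrix},$$
where $D$ is the matrix of $x$ in the next frame. Taking the Schur complement of a largest invertible submatrix of $D$, we see that the rank is at least $\rk D+\rk(A'+\lambda I)$, with $A'$ independent of $\lambda$. The eigenspaces of $A'$ are independent, so the last term has average at least $r_i/2$ over $\lambda\in\F_p$. Hence $a_{i-1}\ge a_i+r_i/2$. As $r_i\ge a_{i-1}$, this gives $a_i\le a_{i-1}/2$. It also gives $\sum r_i\le2\rho$ and $r_{j+1}\le2a_j\le2^{1-j}\rho$.
\end{proof}

\begin{Lemma}\label{LowRank} For each $\eps>0$ there is a constant $C$ with the following property. If $Y\subseteq X$ and $\rk\phi_y\le\rho$ for all $y\in Y$, then there is a frame of size at most $C\rho$ in which at least $|X|^{-\eps}|Y|$ elements of $Y$ have rank $0$.
\end{Lemma}
\begin{proof} Let $k_0$ be a large power of $2$, and put $k_i=2^ik_0$, $\rho_i=4^{-i}\rho$ and $Y_0=Y$. Starting from $(E,0)$, suppose that we have a frame in which all elements of $Y_i$ have rank at most $\rho_i$. Apply Lemma \ref{Pivot}, with $j=\log(8k_i)$, to the span of an arbitrary $k_i$-tuple from $Y_i$. We obtain a frame, larger by at most $4k_i\rho_i$, in which all entries of the tuple have rank at most $\rho_{i+1}$. At most $|X|^j$ frames arise in this way. For one of them, therefore, the set $Y_{i+1}$ of elements of $Y_i$ of rank at most $\rho_{i+1}$ satisfies $|Y_i|^{k_i}\le|X|^j|Y_{i+1}|^{k_i}$.

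Stop when $\rho_i<1$. The final frame has size at most $\sum4k_i\rho_i\le8k_0\rho$, and we have lost a factor of at most $|X|^{\sum\log(8k_i)/k_i}$. The exponent is less than $\eps$ if $k_0$ is large.
\end{proof}

\section{Products in permutation modules}
In this section $T$ is a transitive $p$-group on a set $\Omega$ of size $t$. For a field $\F$ of characteristic $p$, the space $\F^\Omega$ of functions on $\Omega$ is a right $\F T$-module. If $A$ and $W$ are subspaces of it, then $A*W$ denotes the span of the pointwise products $aw$, with $a\in A$ and $w\in W$. Similarly, for $V\le\F T$, we write $WV$ for the span of the elements $wv$.

\begin{Lemma}\label{Product} Let $A$ be a nonzero submodule of $\F^\Omega$, and let $H\le\F^\Omega$ and $V\le\F T$ be subspaces. Then
$$\dim\big(A*(HV)\big)\ge\dim H-t\,\frac{\codim V}{\dim A}.$$
\end{Lemma}
The proof combines a leading term argument, in the spirit of the Feng--Rao bound in coding theory \cite{FR}, with Harris's correlation inequality.

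\begin{proof} We recall the theory of Jennings \cite{Je} (see also \cite{Qu}). Let $J$ be the augmentation ideal of $\F T$, and let $T_l=T\cap(1+J^l)$. For each $l$, choose elements $\tau$ giving a basis of $T_l/T_{l+1}$, and assign the weight $l$ to $\tau-1$. Fix any ordering of all these elements. Then the ordered monomials in the $\tau-1$, with exponents less than $p$ and total weight at least $l$, form a basis of $J^l$. Modulo terms of higher weight, the Lie commutators and the $p$th powers of the elements $\tau-1$ are linear combinations of such elements.

Fix $\omega\in\Omega$. We choose each basis to extend a basis of the image of $T_\omega\cap T_l$ represented in $T_\omega$, and we put these elements of $T_\omega$ first in the ordering. Let $\tau_1,\dots,\tau_m$ be the other elements, so that $t=p^m$. For $e\in\mathcal{Q}:=\{0,\dots,p-1\}^m$, put $\xi^e=\prod(\tau_j-1)^{e_j}$ and $\mu_e=\omega\xi^e$. The $\mu_e$ span $\F\Omega$, so they form a basis. Order $\mathbb{Z}^m$ first by increasing weight, then by decreasing $\sum e_j$, and then lexicographically. This total order $\prec$ is compatible with addition and refines the componentwise order $\le$. Rewriting $\xi^{e'}\xi^e$ in ordered monomials introduces only terms of higher weight, or of the same weight and with fewer factors. Hence
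\begin{equation}\label{collect}
\mu_{e'}\xi^e\in\mu_{e'+e}+\langle\mu_{e''}:e''\succ e'+e\rangle,
\end{equation}
where $\mu_{e'+e}=0$ if $e'+e\notin\mathcal{Q}$.

Regard a function $f\ne0$ as a linear form on $\F\Omega$, and define its \emph{lead} to be the greatest $e$ with $f(\mu_e)\ne0$. A subspace $W$ has a set $\mathcal{L}(W)$ of exactly $\dim W$ leads. Let $v\mapsto v^*$ be the linear extension to $\F T$ of inversion in $T$, so that $(fv)(\mu)=f(\mu v^*)$. We need two rules.
\begin{enumerate}[(a)]
\item If $f$ has lead $S$, and $v^*$ is a linear combination of the $\xi^{e'}$ whose least index is $e\le S$, then $fv$ has lead $S-e$.
\item If $f$ and $f'$ have leads $e$ and $e'$, and $e+e'\in\mathcal{Q}$, then $ff'$ has lead $e+e'$.
\end{enumerate}
Rule (a) follows from \eqref{collect}. For (b), the points of $\Omega$ are the $\omega\tau_1^{x_1}\cdots\tau_m^{x_m}$ with $x\in\mathcal{Q}$, and the basis dual to $(\mu_e)$ consists of the functions $b_e=\prod\binom{x_j}{e_j}$. The product $b_eb_{e'}$ is a combination of the $b_{e''}$ with $e''\le e+e'$. If $e+e'\in\mathcal{Q}$, then the coefficient of $b_{e+e'}$ is $\prod\binom{e_j+e_j'}{e_j}\ne0$. This proves (b).

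By (a), $\mathcal{L}(A)$ is a down-set of $(\mathcal{Q},\le)$. Let $\mathcal{D}$ be the set of those $e\in\mathcal{Q}$ which are not the least index of a nonzero element of $V^*\cap\langle\xi^{e'}:e'\in\mathcal{Q}\rangle$. Then $|\mathcal{D}|\le\codim V$. Let $\mathcal{S}=\mathcal{L}(H)\setminus\mathcal{L}(A*(HV))$, and let $\mathcal{E}$ be the down-set generated by $\mathcal{S}$. Suppose that $e\in\mathcal{L}(A)$ and $e\le S\in\mathcal{S}$. If $e\notin\mathcal{D}$, then $S-e\in\mathcal{L}(HV)$ by (a), so $S\in\mathcal{L}(A*(HV))$ by (b), a contradiction. Thus $\mathcal{L}(A)\cap\mathcal{E}\subseteq\mathcal{D}$. Two down-sets in a product of chains are positively correlated \cite{Ha}, so
$$\frac{|\mathcal{S}|\dim A}{t}\le\frac{|\mathcal{E}||\mathcal{L}(A)|}{t}\le|\mathcal{L}(A)\cap\mathcal{E}|\le\codim V.$$
The lemma follows.
\end{proof}

We shall use Lemma \ref{Product} in a counting form. For a submodule $W$ of $\F_p^\Omega$ and $\rho\ge0$, let $\Theta(W,\rho)$ be the set of $x\in\F_p^\Omega$ whose image generates a submodule of $\F_p^\Omega/W$ of dimension at most $\rho$. Clearly
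\begin{equation}\label{sum}
\Theta(W,\rho)\pm\Theta(W',\rho')\subseteq\Theta(W+W',\rho+\rho').
\end{equation}

\begin{Lemma}\label{Count} For all $C,\eps>0$ there is $\eta>0$ with the following property. Let $A\ne0$ and $W$ be submodules of $\F_p^\Omega$, with $\dim A=\alpha$ and $\dim W\le C\alpha$. Let $U\le\F_p^\Omega$ and $I\le\F_pT$ be subspaces, with $\codim I\le\eta\alpha$. Then at most $p^{\dim U+\eps t}$ elements $x\in\Theta(W,\eta\alpha)$ satisfy
$$\dim\big((A*(xI)+U)/U\big)\le\eta t.$$
\end{Lemma}
\begin{proof} Let $Y$ be the set of these elements. The two conditions bound the ranks of maps $\F_pT\to\F_p^\Omega/W$ and $A\otimes I\to\F_p^\Omega/U$ which depend linearly on $x$. Applying Lemma \ref{LowRank} twice and taking a span, we find a subspace $H$ with $|Y|\le p^{\eps t/2}|H|$, all of whose elements have rank $0$ in frames of sizes at most $C_1\eta\alpha$ and $C_1\eta t$ respectively. Here $C_1$ depends only on $\eps$. Extend scalars to the algebraic closure of $\F_p$. The frames show that the two ranks are at most $C_1\eta\alpha$ and $C_1\eta t$ on the whole of the extended space $H$.

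Let $N=\lceil4C/\eps\rceil$ and $W_0=0$. For $j=1,\dots,N$, choose $x_j\in H$ so that $W_j:=W_{j-1}+x_jI$ has the largest possible dimension. Then $\dim W_N\le C\alpha+NC_1\eta\alpha$, so $\dim(W_j/W_{j-1})\le(\eps/4+C_1\eta)\alpha$ for some $j$. For this $j$, let $V=\{v\in I:x_jv\in W_{j-1}\}$.

We claim that $HV\le W_j$; this is the usual maximal rank argument (compare \cite{Fl}). Suppose that $x\in H$, $v\in V$ and $xv\notin W_j$. Let $v_1,\dots,v_r$ be a basis of $I$ modulo $V$. The vectors $(x_j+\lambda x)v_i$ and $xv$ are independent modulo $W_{j-1}$ for $\lambda=0$, and hence for some $\lambda\neq0$. Since $(x_j+\lambda x)v\equiv\lambda xv$, this contradicts the choice of $x_j$.

Lemma \ref{Product} now gives
$$\dim H\le\dim(A*W_j)+\frac{t\codim V}{\alpha}\le\dim U+NC_1\eta t+(\eta+\eps/4+C_1\eta)t,$$
which is at most $\dim U+\eps t/2$ if $\eta$ is small.
\end{proof}

\section{The proof of Theorem \ref{pGroups}}
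Let $n=p^m$, and let $P$ be the Sylow $p$-subgroup of $S_n$ consisting of the maps
$$x_j\mapsto x_j+f_j(x_1,\dots,x_{j-1})\qquad(1\le j\le m)$$
on $\F_p^m$. Call a subgroup of $P$ \emph{well placed} if, for each $j\ge0$, the kernel of its action on the first $j$ coordinates is transitive on each fibre of the projection to those coordinates. Every transitive $p$-subgroup of $S_n$ is conjugate to a well placed one: use the block systems formed by the orbits of the terms of a chief series.

Given $s\le m$, write a point as $(\omega,y_1,\dots,y_s)$, with $\omega\in\Omega:=\F_p^{m-s}$, and put $t=|\Omega|$. For $0\le k\le s$, let $P_k$ be the group induced by $P$ on $\Omega_k:=\Omega\times\F_p^k$. Then $P_k=P_{k-1}\ltimes B_k$, where $B_k$ is the space of $\F_p$-valued functions on $\Omega_{k-1}$.

We use a version of Kaloujnine's filtration \cite{Ka}. Fix $k\geq 1$. For $0\le\beta<p^{k-1}$, with base $p$ expansion $\beta=\sum\beta_jp^{j-1}$, put $y^\beta=\prod y_j^{\beta_j}$. For $0\le\beta\le p^{k-1}$, let $B(\beta)\le B_k$ be the span of the functions $f(\omega)y^\gamma$ with $\gamma<\beta$. As $P$ is triangular, $B(\beta)$ is normal in $P_k$. Taking the coefficient of $y^\beta$ identifies $D_\beta:=B(\beta+1)/B(\beta)$ with the permutation module $\F_p^\Omega$. Two lemmas describe the commutators that we need.

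\begin{Lemma}\label{Shift} Let $\beta\ne0$, let $a$ be least with $\beta_a\ne0$, and put $\beta'=\beta-p^{a-1}$. Let $g\in P_k$.
\begin{enumerate}[(i)]
\item If $g$ is trivial on $\Omega_a$, then $[B(\beta+1),g]\le B(\beta')$.
\item If $g$ acts on $\Omega_a$ by adding $1$ to $y_a$, then $[B(\beta),g]\le B(\beta')$, and commutation with $g$ induces the map $x\mapsto-\beta_ax$ from $D_\beta$ to $D_{\beta'}$.
\end{enumerate}
\end{Lemma}
\begin{proof} Put $\gamma=\beta-\beta_ap^{a-1}\le\beta'$. Modulo $B(\gamma)$, an element of $B(\beta+1)$ has the form $fy^\gamma$, with $f$ a function on $\Omega_a$, and $g$ acts only on $f$. This gives (i). The element lies in $B(\beta)$, respectively $B(\beta')$, exactly when $f$ has degree less than $\beta_a$, respectively $\beta_a-1$, in $y_a$. This gives (ii).
\end{proof}

\begin{Lemma}\label{Centre} There is $c=c(p,k)>0$ with the following property. Let $G\le P_{k-1}$ be well placed, let $a<k-1$, and let $p^R$ be the order of the kernel of $G$ on $\Omega_a$. Then there are an index $i$ with $a<i\le k-1$, a normal subgroup $Z$ of $G$, and a map $z\mapsto u_z$ from $Z$ onto a nonzero submodule $A$ of $\F_p^\Omega$, such that:
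\begin{enumerate}[(i)]
\item $\dim A\ge cR$;
\item if $\delta_i\ne0$, then $[B(\delta),Z]\le B(\delta-p^{i-1})$, and commutation with $z\in Z$ induces the map $x\mapsto-\delta_iu_zx$ from $D_\delta$ to $D_{\delta-p^{i-1}}$.
\end{enumerate}
\end{Lemma}
\begin{proof} In this proof, \emph{bounded} means bounded in terms of $p$ and $k$. Let $L$ and $M$ be the kernels of $G$ on $\Omega$ and $\Omega_a$. The orbits $\Delta$ of $L$ are the fibres over $\Omega$, and have bounded size. Let $M_e$ consist of the elements of $M$ whose restriction to each $\Delta$ lies in the $e$th centre $Z_e(L^\Delta)$. By a random choice, there is a bounded number $r$ of elements $l_1,\dots,l_r\in L$ which generate $L^\Delta$ for every $\Delta$ in a set $\Gamma$ containing at least half of the fibres.

For $e\ge1$, commutation with the $l_j$ defines a homomorphism $M_{e+1}/M_e\to(M_e/M_{e-1})^r$. Regard $M_{e+1}/M_e$ as a subgroup of $\prod_\Delta Z_{e+1}(L^\Delta)/Z_e(L^\Delta)$. The kernel of our homomorphism has trivial projection to the factors in $\Gamma$. By Shearer's inequality \cite{CGFS}, applied to the $G$-translates of $\Gamma$, the projection of $M_{e+1}/M_e$ to these factors has order at least $|M_{e+1}/M_e|^{1/2}$. Hence $|M_{e+1}/M_e|\le|M_e/M_{e-1}|^{2r}$, and $|M|$ is at most a bounded power of $|M_1|$.

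Now $M_1=M\cap Z(L)$ is abelian of bounded exponent, so $|M|$ is also at most a bounded power of the order of $\{z\in M_1:z^p=1\}$. Filter this last group by its kernels on $\Omega_a,\dots,\Omega_{k-1}$. For a suitable $i$, its kernel $Z$ on $\Omega_{i-1}$ induces a group of order at least $p^{cR}>1$ on $\Omega_i$. An element $z\in Z$ adds to $y_i$ an $L$-invariant function, that is, a function $u_z$ of $\omega$ alone. This defines $A$ and proves (i).

It suffices to check (ii) on the fibre over a point $\omega$. If $z$ is nontrivial there, let $y_j$ be the first coordinate that it moves. As $z$ centralises $L$, it adds a constant $u\ne0$ to $y_j$. Either $j=i$ and $u=u_z(\omega)$, or $j>i$ and $u_z(\omega)=0$. Replace the coordinates of each point $y$ after the $j$th by those of its image under $z^{-y_j/u}$. This change of coordinates is triangular, so it preserves the filtration and the leading coefficients. It turns $z$ into the translation $y_j\mapsto y_j+u$, for which (ii) is clear.
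\end{proof}

Theorem \ref{pGroups} is the case $Q=1$ of the next result. The extra factor will allow us to treat groups with a bounded number of orbits in Section 5.

\begin{Proposition}\label{Relative} Let $p$ be a prime and $C,\eps>0$. There is $d_0$ such that the following holds for $d\ge d_0$. Let $n=p^m$, and let $Q$ be a $p$-group of order at most $p^{Cn}$. Then the $d$-generator subgroups of $Q\times S_n$ which project onto $Q$, and onto a transitive $p$-subgroup of $S_n$, fall into at most $p^{(1/p+\eps)dn}$ classes under conjugation by $S_n$.
\end{Proposition}
\begin{proof} We prove the bound with $5\eps$ in place of $\eps$. Implied constants depend only on $p$, $C$ and $\eps$. For bounded $n$ there are boundedly many subgroups, so we may assume that $n$ is large. It suffices to count the groups $G\le Q\times P$ as in the statement whose second projection is well placed. Fix generators $q_1,\dots,q_d$ of $Q$. We shall count the generating tuples $(g_1,\dots,g_d)$ of such groups in which $g_h$ projects to $q_h$. Linear algebra in $G/\Phi(G)$ shows that each $G$ has at least
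\begin{equation}\label{tuples}
|G\cap P|^d\prod_{j\ge1}(1-p^{-j})\ge\tfrac14|G\cap P|^d
\end{equation}
such tuples. Fix an integer $w\ge1/\eps$, and put $\eta=d^{-1/2}$.

\medskip\noindent\emph{Step 1: the choice of $s$.} For given $s$, let $G_k$ be the image of $G$ in $Q\times P_k$. We concentrate on the last $w$ levels, $s-w<k\le s$. Put $K_k=G_k\cap B_k$, so that $\sum_k\dim K_k\le\log_p|G\cap P|$. Let $\kappa_k(\beta)$ be the dimension of the image of $K_k\cap B(\beta+1)$ in $D_\beta$. Let $\bar\kappa_k(\beta)$ be its average over all values of the digits $\beta_1,\dots,\beta_w$, the other digits being fixed. We claim that for some $s\in\{3w,4w,\dots,(w^5+2)w\}$,
\begin{equation}\label{regular}
\sum_\beta|\kappa_k(\beta)-\bar\kappa_k(\beta)|\le w^{-2}p^{k-1}t\qquad(s-w<k\le s).
\end{equation}
Indeed, the $w$ spaces $K_k$ do not depend on $s$, apart from their numbering. Order the reduced monomials in the $x_j$ lexicographically, with later variables more significant. The function $\kappa_k/t$ is the conditional expectation, given the exponents of the $y_j$, of the indicator of the set of leading monomials of $K_k$. As $s$ runs through the listed values, the functions $(\kappa_k-\bar\kappa_k)/t$ are therefore successive differences of a martingale with values in $[0,1]$. For each of the $w$ spaces their mean squares sum to at most $1$. So for some $s$ all $w$ mean squares are at most $w^{-4}$, and \eqref{regular} follows. Choose such an $s$ for each $G$.

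For $1\le a\le w$, choose also $z_a\in G$ acting on $\Omega_a$ by adding $1$ to $y_a$. This is possible because the projection of $G$ is well placed, and a nonzero submodule of the permutation module of a transitive $p$-group contains the constants. Let $p^{R_{a,k}}$ be the order of the kernel of $G^{\Omega_k}\to G^{\Omega_a}$.

\medskip\noindent\emph{Step 2: the type of a tuple.} Let $s-w<k\le s$, and let $\beta<p^{k-1}$ be a positive integer not divisible by $p^w$. Define $a\le w$ and $\beta'$ as in Lemma \ref{Shift}. Apply Lemma \ref{Centre} to $G^{\Omega_{k-1}}$, making choices that depend only on this group and on $a$. This gives $i=i(a,k)$, $Z$ and $A$. Call $\beta$ \emph{active} if $\beta_i\ne0$, and in that case put $\beta''=\beta'-p^{i-1}$.

Let $N$ be the kernel of $Q\times P_k$ on $\Omega_a$. Since $z_a$ induces a central element of $P_a$, the commutator $[z_a,g_h]$ gives an element $\ell_h$ of $N/B(\beta')$. Let $\Lambda_h$ be the subgroup generated by the $G$-conjugates of $\ell_1,\dots,\ell_h$, with $\Lambda_0=1$. If $\beta$ is active, let $\tilde Z$ be the preimage of $Z$ in $G_{k-1}$, which acts on $Q\times B_k$ by conjugation, and put
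$$J_h=\Lambda_h\cap\big((Q\times B_k)/B(\beta')\big),\qquad\Psi_h=[J_h,\tilde Z]\le(Q\times B_k)/B(\beta'').$$
By Lemma \ref{Centre}(ii), $\Psi_h$ is well defined. It is a normal subgroup of the image of $G_k$ modulo $B(\beta'')$. If $\beta$ is not active, put $\Psi_h=1$.

Consider the logarithms to the base $p$ of the orders of the following three groups: the image of $\Lambda_h$ in $P_k/B(\beta')$, the image of $\Lambda_h$ in $P_{k-1}$, and $\Psi_h$. They are nondecreasing in $h$, and are bounded by $R_{a,k}$, $R_{a,k-1}$ and $(C+1)n$ respectively. Call $h$ \emph{ordinary} for $(k,\beta)$ if each of the three increases from $h-1$ to $h$ by at most $\eta$ times its bound. All but at most $3\sqrt d$ indices are ordinary.

The \emph{type} of the tuple consists of $s$, the elements $z_a$, the numbers $\kappa_k(\beta)$, $R_{a,k}$ and $i(a,k)$, and the sets of ordinary indices. There are $p^{O(n+d)}$ types. From now on we fix one.

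\medskip\noindent\emph{Step 3: the choices for one coefficient.} First specify the action of the $g_h$ on $\Omega_{s-w}$, in at most $p^{dn/p^w}\le p^{\eps dn}$ ways. This determines $T=G^\Omega$. In the notation of Section 3, put
$$\theta_{a,k}=\max\big\{\log_p|\Theta(W,2k\eta R_{a,k})| : W\le\F_p^\Omega\text{ a submodule},\ \dim W\le kR_{a,k}\big\}.$$
Thus $0\le\theta_{a,k-1}\le\theta_{a,k}\le t$.

Now take the remaining levels $k$ in increasing order. Write the image of $g_h$ in $Q\times P_k$ as $\bar g_hb_h$, with $\bar g_h\in Q\times P_{k-1}$ already known and $b_h\in B_k$. We specify the coefficient of $y^\beta$ in $b_h$, taking $\beta$ in decreasing order and, for each $\beta$, taking $h$ in increasing order. At a given stage $(k,\beta,h)$, let $X\subseteq\F_p^\Omega$ be the set of values of this coefficient among the tuples of our type that agree with all the earlier choices. We claim that if $p^w\nmid\beta$ and $h$ is ordinary, then
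\begin{align}
\log_p|X|&\le\theta_{a,k},\label{first}\\
\log_p|X|&\le\theta_{a,k}-\theta_{a,k-1}+\kappa_k(\beta'')+\eps t\qquad\text{if $\beta$ is active.}\label{second}
\end{align}

All the generators are known modulo $B(\beta+1)$, so their action on $N/B(\beta')$ is known, by Lemma \ref{Shift}(i). By Lemma \ref{Shift}(ii), $\ell_1,\dots,\ell_{h-1}$ are known, and hence so are $\Lambda_{h-1}$ and $\Psi_{h-1}$. Take two tuples contributing to $X$, and mark the objects belonging to the second with a circle. By Lemma \ref{Shift}(ii) again, $\ell_h^\circ=\ell_hx$, where $x\in D_{\beta'}$ is a nonzero scalar multiple of the difference of the two coefficients. Since $D_{\beta'}$ is central in $N/B(\beta')$, the groups $\Lambda_h$ and $\Lambda_h^\circ$ normalise each other. Their product contains the submodule generated by $x$.

Let $W$ be the intersection of $D_{\beta'}$ with the image of $\Lambda_{h-1}$ in $P_k/B(\beta')$. Then $\dim W\le R_{a,k}$, and since $h$ is ordinary for both tuples, $x\in\Theta(W,2\eta R_{a,k})$. Let $\Theta'=\Theta(W',2(k-1)\eta R_{a,k-1})$ attain the maximum defining $\theta_{a,k-1}$. Applying \eqref{sum} to a translate of $X$, we get $\log_p|X+\Theta'|\le\theta_{a,k}$. This proves \eqref{first}. Moreover, each fibre of the addition map on $X\times\Theta'$ has size at most $|Y|$, where $Y=(X-X)\cap(\Theta'-\Theta')$. So \eqref{second} will follow once we show that $\log_p|Y|\le\kappa_k(\beta'')+\eps t$ for active $\beta$.

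Let $\mathcal{W}$ be the free group on symbols $\ell^f$, where $f$ runs through the words in $d$ letters and their inverses. Substituting $\ell_h$ for $\ell$ and the generators for the letters, we evaluate $u\in\mathcal{W}$ to an element $u(\ell_h)\in\Lambda_h$. Let $\pi$ be the homomorphism from $\mathcal{W}$ onto the additive group of $\F_pT$ which sends $\ell^f$ to the value of $f$ in $T$. Then $u(\ell_h^\circ)=u(\ell_h)\cdot(x\pi(u))$. Let $\mathcal{W}_0$ consist of those $u$ for which the image of $u(\ell_h)$ in $P_{k-1}$ lies in the image of $\Lambda_{h-1}$. The subspace $I=\pi(\mathcal{W}_0)$ depends only on the earlier choices, and $\codim I\le\eta R_{a,k-1}$ because $h$ is ordinary.

For $u\in\mathcal{W}_0$, write $u(\ell_h)=\lambda v$ with $\lambda\in\Lambda_{h-1}$ and $v\in J_h$. Then $v\cdot(x\pi(u))\in J_h^\circ$. Taking commutators with $\tilde Z$ and using Lemma \ref{Centre}(ii), we find that the subspace $A*(xI)$ of $D_{\beta''}$ lies in $\Psi_h\Psi_h^\circ$. This product is a group, since both factors are $G_{k-1}$-invariant and act on $(Q\times B_k)/B(\beta'')$ through $G_{k-1}$. It contains $\Psi_{h-1}$ with index at most $p^{2\eta(C+1)n}$. Put $U=\Psi_{h-1}\cap D_{\beta''}$. Then $\dim U\le\kappa_k(\beta'')$, and
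$$\dim\big((A*(xI)+U)/U\big)\le2\eta(C+1)n=O(\eta t)\qquad\text{for all }x\in X-X.$$
Finally, with $\alpha=\dim A$, Lemma \ref{Centre}(i) gives $\dim W'=O(\alpha)$, $\codim I=O(\eta\alpha)$ and $\Theta'-\Theta'\subseteq\Theta(W',O(\eta\alpha))$. For large $d$, Lemma \ref{Count} now gives the required bound for $|Y|$. This proves \eqref{second}.

\medskip\noindent\emph{Step 4: summation.} We add the right-hand sides of \eqref{second} over the active $\beta$, and of \eqref{first} over the other $\beta$ not divisible by $p^w$. For given $a$ and $k$ there are $(p-1)p^{k-1-a}$ values of $\beta$, and the proportion of active ones is $1-1/p\ge1/p$. So the terms involving $\theta$ contribute at most
$$\sum_{a=1}^w(p-1)p^{-a}\sum_{k=s-w+1}^s\big(p^{k-1}\theta_{a,k}-p^{k-2}\theta_{a,k-1}\big)\le p^{s-1}t=\frac np.$$

Next fix $k$. On the active $\beta$, the map $\beta\mapsto\beta''$ is at most $w$ to one. The map $\beta\mapsto\beta-p^{i(a,k)-1}$ preserves $a$, so it is injective, and $\bar\kappa_k$ has the same value at $\beta-p^{i(a,k)-1}$ as at $\beta''$. Hence, by \eqref{regular},
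$$\sum_{\beta\text{ active}}\kappa_k(\beta'')\le\sum_\beta\bar\kappa_k(\beta)+w\sum_\beta|\kappa_k(\beta)-\bar\kappa_k(\beta)|\le\dim K_k+\eps p^{k-1}t.$$

Note that $\sum_kp^{k-1}t\le n$. The stages with $p^w\mid\beta$ allow at most $p^{\eps dn}$ choices in all, and those with $h$ not ordinary allow at most $p^{3n\sqrt d}$. So the logarithm to the base $p$ of the number of tuples of our type is at most
$$d\Big(\frac np+4\eps n+\sum_k\dim K_k\Big)+3n\sqrt d.$$
Give each tuple the weight $4p^{-d\sum_k\dim K_k}$, which depends only on its type. By \eqref{tuples}, the tuples generating any one group have total weight at least $1$. Summing over the types, we see that the number of groups is at most $p^{(1/p+4\eps)dn+O(n\sqrt d+d)}$. This is at most $p^{(1/p+5\eps)dn}$ when $n$ and $d$ are large.
\end{proof}

\section{The proof of Theorem \ref{Main}}
Three further lemmas are required for arbitrary degrees. The first is a variation on the count of transitive groups in \cite{JP}. It uses two consequences of the classification of finite simple groups: $S_r$ has $r^{O(\log r)}$ classes of primitive subgroups \cite{PS}, and those which do not contain $A_r$ have order at most $50r^{\sqrt r}$ \cite{Ma}.

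\begin{Lemma}\label{Top} For each $\eps>0$ there is $b_1$ with the following property. For all $d\ge1$ and all large $n$, there is a list of at most $2^{\eps dn}$ permutation groups such that every $d$-generator transitive group of degree $n$ has a system of blocks of size at most $b_1$ (possibly $1$) on which it induces, up to relabelling, a group in the list.
\end{Lemma}
\begin{proof} Fix a transitive group $S$ of degree $u$. We count the classes of $d$-generator transitive groups $T$ of degree $t=ru$ which induce $S$ on a system of minimal blocks of size $r\ge2$. We have $T\le R\wr S$, where $R$ is the primitive group induced on a block. By Gasch\"utz's lemma, a fixed generating $d$-tuple of $S$ lifts to one of $T$. So if $r\le6$ or $R\not\ge A_r$, there are at most $r^{O(\log r)}(50r^{\sqrt r})^{ud}$ possibilities.

Suppose that $r\ge7$ and $R\ge A_r$, and let $K$ be the kernel of $T$ on the blocks. If $K=1$, then $T$ is determined by the kernel of a map from a point stabiliser of $S$ onto $R$. That kernel is the centraliser of a nonabelian chief factor of the stabiliser, so there are at most $u^2$ choices. If $K\ne1$, then $K'$ is subdirect in $A_r^u$, and so is a product of full diagonal subgroups. Their supports form a block system for $S$, which gives at most $2^u$ choices for $K'$ up to conjugacy in $S_r^u$. Since $K'$ has index at most $2^u$ in its normaliser in $S_r^u$, there are then at most $2^{ud}$ choices for $T$.

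In all cases the number of classes is at most $t^{-1}2^{\eps_rdt}$, where $\eps_r$ depends only on $r$ and tends to $0$. By induction on $t$, there are at most $2^{cdt}$ classes of $d$-generator transitive groups of degree $t$, where $c=2\max_r\eps_r$.

Now take $b_0$ large and put $b_1=b_0^2$. In a maximal chain of block systems for a given group, let $b$ be the first block size which is at least $b_0$, and let $a$ be the previous one. If $b\le b_1$, use the blocks of size $b$; the induced group has degree at most $n/b_0$. Otherwise use the blocks of size $a$; the induced group has a minimal block of size $b/a\ge b_0$. By the above, there are at most $2^{\eps dn}$ groups of these two kinds if $b_0$ is large enough.
\end{proof}

\begin{Lemma}\label{Supp} Let $F$ be a nilpotent normal subgroup of a finite group $E$, and put $T=E/F$. The number of minimal supplements to $F$ in $E$ is at most $\prod_V|Z^1(T,V)|$, where $V$ runs over the factors below $F$ in a chief series of $E$ through $F$.
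\end{Lemma}
\begin{proof} We use induction on $|F|$. Let $V\le F$ be minimal normal in $E$, so that $V\le Z(F)$. If $H$ is a minimal supplement to $F$, then $HV/V$ is a minimal supplement to $F/V$. Fix $HV$. Either it is itself a minimal supplement, and equals $H$, or $H$ is one of the $|Z^1(H,V)|$ complements to $V$ in $HV$. A cocycle $c\in Z^1(H,V)$ restricts to an $H$-homomorphism on $H\cap F$. If this restriction were nonzero it would be onto, and $\{h\in H:c(h)=0\}$ would be a smaller supplement. Hence $Z^1(H,V)=Z^1(T,V)$, and the result follows.
\end{proof}

The third lemma refines the argument with crowns used in \cite{Luc} and \cite{Tr}.

\begin{Lemma}\label{Crown} Let $T$ be minimally transitive of degree $t$, and let $p$ be a prime. There are positive integers $j_V$, indexed by the isomorphism classes of irreducible $\F_pT$-modules, such that $|Z^1(T,V)|\le|V|^3j_V$ and $\prod_Vj_V\le t_p$.
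\end{Lemma}
\begin{proof} Let $A$ be a point stabiliser, and let $1=X_0<X_1<\dots<X_r=T$ be a chief series. Define $j_V$ to be the product of the indices $|X_iA:X_{i-1}A|$ for which $X_i/X_{i-1}\cong V$. Then $\prod_Vj_V$ is a power of $p$ dividing $t$.

Fix $V$, and put $C=C_T(V)$ and $e=|\End_T(V)|\le|V|$. The restrictions to $C$ of the cocycles form an $\End_T(V)$-subspace $\mathcal{H}$ of $\Hom_T(C,V)$, of dimension $\delta$, say. As $V$ is faithful and irreducible for $T/C$, we have $|H^1(T/C,V)|<|V|$ by \cite{AG}. Hence $|Z^1(T,V)|\le|V|^2e^\delta$, and it suffices to show that $e^{\delta-1}\le j_V$ when $\delta\ge1$.

Let $R$ be the intersection of the kernels of the members of $\mathcal{H}$, so that $C/R\cong V^\delta$. If a cocycle $c$ mapped $A\cap C$ onto $V$, then $\{g\in T:c(g)=0\}$ would be a proper transitive subgroup. So each nonzero $\phi\in\mathcal{H}$ can be composed with a nonzero linear form on $V$ to give a homomorphism $C\to\F_p$ vanishing on $R(A\cap C)$. Two independent members of $\mathcal{H}$ map $C$ onto $V^2$, so they give different homomorphisms. Therefore
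$$|CA:RA|=|C:R(A\cap C)|\ge(e^\delta-1)/(e-1)\ge e^{\delta-1}.$$

The groups $Y_i=(X_i\cap C)R$ run from $R$ to $C$. If $X_i\not\le C$, then $[C,X_i]R=C$, so $Y_i=C$. Thus if $Y_i\ne Y_{i-1}$, then $X_{i-1}\le C$; it follows that $X_i\le C$ and $X_i/X_{i-1}\cong V$. For these $i$ we have $|Y_iA:Y_{i-1}A|=|X_iRA:X_{i-1}RA|\le|X_iA:X_{i-1}A|$. Hence $|CA:RA|\le j_V$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}] Throughout, we use the inequality $M^*(n)\le n!\,M(n)$.

We begin with (ii), so let $n=p^m$. A Sylow $p$-subgroup of a transitive group of degree $n$ is transitive. Hence a minimally transitive group of degree $n$ is a $p$-group. Its Frattini subgroup contains the point stabilisers, so it has $m$ generators. The upper bounds now follow from Theorem \ref{pGroups}, with $d=m$.

For the lower bounds we recall the construction in \cite[Section 4]{XZ}. Put $r=m-1$, let $T=\F_p^r$ act regularly, with basis $\tau_1,\dots,\tau_r$, and let $B$ be the base group of $C_p\wr T$. Let $U\le B$ consist of the reduced polynomials of degree at most $D=\frac23(p-1)r$, so that $\dim U=(1-o(1))n/p$. The submodule generated by an element of $U$ lies in the span of its iterated differences of order at most $D/2$ and the polynomials of degree at most $D/2$. By Hoeffding's inequality it has dimension $o(n/r)$. So for $b_1,\dots,b_r\in U$, the group $\langle\tau_1b_1,\dots,\tau_rb_r\rangle$ has order $p^{o(n)}$, and we obtain $p^{(1/p-o(1))rn}$ distinct groups. At most $|B|$ of these are complements to $B$. Each of the others is transitive, and meets $B$ in its Frattini subgroup, so is minimally transitive. Now $S_n$ has $n!/2^{O(n)}$ Sylow $p$-subgroups. A transitive $p$-group lies in at most $4^n$ of them, since those containing it are determined by their chains of blocks through a point. Hence $M^*(n)\ge n!\,2^{(1/p-o(1))n\log n}$, and (ii) follows.

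If $b$ is prime to $p$ and $G$ is a minimally transitive $p$-group, then $G\times C_b$ is minimally transitive in its product action. So $M(n)\ge M(n_p)$. If $\nu(n)$ does not tend to infinity, then $p$ and $n/n_p$ are constant along a subsequence, for some prime $p$. Together with (ii), this proves the ``only if'' part of (iii).

It remains to prove the upper bounds in (i) and (iii). Fix $\eps>0$; implied constants may now depend on $\eps$. Let $G$ be minimally transitive of degree $n$. By \cite{Tr}, $G$ has $d=\lfloor\log n\rfloor+1$ generators. By Lemma \ref{Top}, we may assume that $G\le S_b\wr S$, where $b\le b_1$ and $S$ is one of at most $2^{\eps dn}$ groups. Let $t=n/b$ be the degree of $S$. Fix $d$ generators of $S$, and a minimally transitive subgroup $T$ of $S$.

Let $H\le G$ be minimal subject to inducing $T$ on the blocks. Then $H$ has at most $b$ orbits. The group $G$ is generated by those of its elements which induce the identity or one of the fixed generators of $S$. Adjoining at most $b$ of these to $H$ gives a transitive subgroup, which must be $G$. Thus there are $2^{O(n)}$ choices for $G$ once $H$ is known, and we need only count the groups $H\le S_b\wr T$. The kernel $K$ of $H$ on the blocks lies in $\Phi(H)$, so it is nilpotent.

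Let $R\le S_b$ be the group induced on a block by its stabiliser in $H$, and let $F\unlhd R$ be the group induced by $K$. After conjugating by an element of $S_b^t$, we have $H\le R\wr T$ and $K\le F^t$. Put $E=HF^t$. Then $E/F^t$ is a complement to the base group of $(R/F)\wr T$. Up to conjugacy it is determined by a homomorphism from a point stabiliser of $T$ to $R/F$. Every subgroup of $S_t$ has $t$ generators, so there are $2^{O(n)}$ choices for $R$, $F$ and $E$. Also, $H$ is a minimal supplement to $F^t$ in $E$.

For a prime $p$, let $\sigma_p$ be the largest of the numbers $q$ and $\sqrt{t_q}$, as $q$ runs over the prime divisors of $t$ other than $p$. If there are none, let $\sigma_p=1$. We claim that an irreducible $\F_pT$-module $V$ occurs at most $n/((p-1)\sigma_p)$ times as a chief factor of $E$ in $F^t$. The Sylow $p$-subgroup of $F^t$ has a series whose factors are $T$-modules induced from modules $W$ for a point stabiliser, with $\sum\dim W\le b/(p-1)$. This proves the claim if $\sigma_p=1$. Otherwise let $q\ne p$ divide $t$, extend scalars to the algebraic closure, and restrict to a Sylow $q$-subgroup of $T$. Let $\chi$ be an irreducible constituent of the restriction of $V$. An orbit of the Sylow subgroup has length $l\ge t_q$. By Frobenius reciprocity and comparison of dimensions, the corresponding summand of the module induced from $W$ contains $\chi$ at most
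$$\min\{\chi(1),\,l/\chi(1)\}\dim W$$
times. The minimum is at most $l/\sqrt{t_q}$. It is also at most $l/q$, because $\chi(1)$ is a power of $q$. Summing over the orbits and over $W$ proves the claim.

By Lemmas \ref{Supp} and \ref{Crown}, the logarithm of the number of groups $H$ is therefore at most
\begin{equation}\label{general}
O(n)+\sum_{p\mid t}\frac{n\log t_p}{(p-1)\sigma_p}\le O(n)+\frac{n\log n}{\min_{p\mid t}(p-1)\sigma_p}.
\end{equation}
A bound on $(p-1)\sigma_p$ gives bounds on $p$ and $t/t_p$, and hence on $\nu(n)$. So if $\nu(n)\to\infty$, then \eqref{general} is $o(n\log n)$. As $\eps$ was arbitrary, this completes the proof of (iii). If $t$ is not a power of $2$, then the minimum in \eqref{general} is at least $2$, which is what we need for (i).

Suppose finally that $t$ is a power of $2$. Then $T$ is a $2$-group, so $H$ is a $2$-group by its minimality, and $d(H)=d(T)\le d$. The orbit lengths $n_1,n_2,\dots$ of $H$ are powers of $2$, each at least $n/b$. Apply Proposition \ref{Relative} to each orbit in turn, with $C=b_1$ and with $Q$ the group induced on the union of the earlier orbits. We find that, for large $n$, the groups $H$ fall into at most $2^{(1/2+\eps)dn+O(1)}$ classes in $S_n$.

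Each of these classes accounts for only $2^{O(n)}$ of our subgroups of $S_b\wr T$. Indeed, given a representative, the partition into blocks is determined by one block, so there are at most $2^n$ choices for it. The blocks can be labelled so that the induced group is $T$ in at most $|N_{S_t}(T)|$ ways. This number is at most $8^t$, since $T$ lies in at most $4^t$ Sylow $2$-subgroups of $S_t$, and each of these is self-normalising of order less than $2^t$. Lastly, the points within the blocks can be labelled in $(b!)^t$ ways.

In all cases, then, there are at most $2^{(1/2+\eps)dn+O(n)}$ choices for $H$. Hence $\log M(n)\le(1/2+2\eps)n\log n+O(n)$, and (i) follows.
\end{proof}

\end{document}
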